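\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\vlo}{\underline{v}}
\newcommand{\vhi}{\overline{v}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\Win}{\mathcal{S}}

\title{Two out of three: Borel's game with unequal budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the original Colonel Blotto game, two players divide their budgets among three battlefields, and whoever takes two of them wins. With equal budgets there is a continuum of equilibria. Weinstein (2012) proposed choosing among them by robustness to a small difference in budgets. We show that exactly one equilibrium survives: as the budget ratio $r$ tends to one, all optimal and sufficiently near-optimal strategies of both players converge to the classical hexagonal solution. The weaker player wins with probability $\frac12-\frac32(1-r)+\frac{27}{16}(1-r)^2+O((1-r)^3)$, and we give explicit strategies that secure this. We also find the value asymptotically near $r=2/3$, where the stronger player becomes able to win for certain. There the weaker player's chances vanish only logarithmically, and the same is true under a wide class of voting rules.
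\end{abstract}

\newpage
Many contests are decided by a majority of smaller battles. A party needs most of the districts, and a lobby needs most of the votes on a committee. The basic model of such a contest is due to \cite{borel1921}. Two players simultaneously divide their budgets among three battlefields. Each field goes to the player who spends more on it, and the player who takes two fields wins.

This game is well understood when budgets are equal, but its predictions are then weak. Give each player three units. A strategy is optimal exactly when spending on each field is uniform on $[0,2]$, and very different strategies have this property. For example, a player can draw $t$ uniformly from $[0,1]$ and toss a coin between $(t,1+t,2-2t)$ and $(1+t,t,2-2t)$. Or she can use the \emph{hexagonal solution}, which spreads over all allocations with at most two units on each field, with density proportional to the largest deviation from an even split. The first player almost never uses an allocation that the second would, and both are playing optimally.

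In practice, budgets are never exactly equal. \cite{weinstein2012} studied the game with unequal budgets, obtained bounds on its value, and suggested using robustness to a small asymmetry to select among the equilibria. This leaves two questions. What is a budget advantage worth? And which equilibrium, if any, is selected?

Our main result answers the second question completely. As the budgets become equal, optimal play by \emph{both} players converges to the hexagonal solution. This holds for every way of breaking ties, and for all strategies that are optimal up to an error smaller in order than the square of the budget gap.

To prove it, we have to know the value very accurately. We construct a strategy for each player, at every budget ratio $r\in(2/3,1)$, and show that their guarantees differ by $O((1-r)^3)$. So a player with $99\%$ of her opponent's budget wins with probability between $0.48515$ and $0.48518$. Both strategies are simple. A player picks one field to spend little on, and splits what is left at random between the other two. The weaker player sometimes gives up that field altogether.

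We also answer the first question at the other end of the range. When $r<2/3$, the stronger player wins for certain by splitting evenly. Just above this threshold, the weaker player wins with probability asymptotic to $1/(3\log_2\frac{1}{3r-2})$. So being almost strong enough to guarantee victory is worth much less than being strong enough. We do not obtain a closed form for the value at intermediate ratios. There our results are bounds. \\

\noindent\textbf{Related Literature.}
The equal-budget game was solved by \cite{borelville1938}. The hexagonal solution goes back to their work and to \cite{grosswagner1950}; see also \cite{laslierpicard2002}. \cite{roberson2006} shows that the uniform marginals are necessary. He also solves the game with unequal budgets when players maximise the \emph{number} of fields they win, and finds that the weaker player abandons fields at random. That version is now well understood even when fields have different values (see \citealp{bichlerghosh2026}). Its payoffs depend only on marginal distributions, so it cannot distinguish between the two strategies above.

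Much less is known about the majority objective (see \citealp{kovenockroberson2012} for a survey). The closest paper is \cite{weinstein2012}. He introduces equilibria with one-dimensional support, like our first example. For unequal budgets, he compares the majority game with the field-counting game, and so bounds the value up to a term of order $(1-r)^2$. We take this comparison from him, along with the insight that it favours strategies which are spread out in two dimensions. But the whole selection problem sits inside the term of order $(1-r)^2$. To our knowledge, neither the coefficient of this term nor the selected equilibrium was previously known.

\cite{young1978} solves majority games of this kind, for general voting rules, when budgets are so unequal that the stronger player wins for sure. The winning allocations come from the least core. Our last two results describe what happens just outside that region. Other work changes the rules of the game, either by replacing budgets with costs \citep{szentesrosenthal2003} or by deciding each battle by lottery \citep{duffymatros2015,kuangluzhu2026}.

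\section{Model}\label{sec:model}
There are two players, \emph{Strong} (he) and \emph{Weak} (she), and three \emph{fields}. Strong has a budget of $3$. Weak has a budget of $3r$, where $r\in(2/3,1)$. We call $d=3(1-r)\in(0,1)$ the \emph{budget gap}.

\paragraph{Strategies.} Let $\Delta_b=\{z\in\mathbb{R}_+^3: z_1+z_2+z_3=b\}$. Simultaneously, Strong chooses $x\in\Delta_3$ and Weak chooses $y\in\Delta_{3-d}$. Mixed strategies are Borel probability measures, denoted $\mu$ for Strong and $\nu$ for Weak.

\paragraph{Payoffs.} Let $\pi(x,y)$ be the probability that Weak wins. It equals $1$ if $y_i>x_i$ on at least two fields, and $0$ if $x_i>y_i$ on at least two fields. All remaining cases involve a tie, and there $\pi$ can be any Borel function with values in $[0,1]$. Weak maximises the expected value $\pi(\mu,\nu)$ and Strong minimises it.

\paragraph{Optimal play.} The lower and upper values are
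\begin{align*}
\vlo(r)=\sup_\nu\inf_x\pi(x,\nu)\quad\leq\quad\vhi(r)=\inf_\mu\sup_y\pi(\mu,y).
\end{align*}
For $\varepsilon\geq0$, a strategy $\mu$ is \emph{$\varepsilon$-optimal} if $\pi(\mu,y)\leq\vhi(r)+\varepsilon$ for all $y$. Similarly, $\nu$ is $\varepsilon$-optimal if $\pi(x,\nu)\geq\vlo(r)-\varepsilon$ for all $x$. Such strategies exist whenever $\varepsilon>0$, and the strategies in any Nash equilibrium are $0$-optimal.

\paragraph{The hexagonal solution.} Let $\Hex=\Delta_3\cap[0,2]^3$. This is a regular hexagon centred on $\one=(1,1,1)$. The hexagonal solution is the distribution $H$ on $\Hex$ with density
\begin{align}\label{eq:hex}
h(z)=\tfrac12\max_i|z_i-1|=\tfrac14\sum_i|z_i-1|.
\end{align}
Here and below, area on a plane $\{z_1+z_2+z_3=b\}$ means $\mathrm{d}z_1\,\mathrm{d}z_2$; any other pair of coordinates gives the same measure. Length along a line $\{z_i=t\}$ in that plane is measured by either of the other two coordinates. We write $s_+=\max\{s,0\}$.

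\subsection{Discussion}
Payoffs jump at ties, so the existence of a value is a delicate matter. We avoid it by bounding $\vlo$ from below and $\vhi$ from above. All our results therefore hold for every tie-breaking rule.

The majority objective differs from counting fields in only one way. Weak has less to spend, so she can never take all three fields. But Strong can. Call this a \emph{sweep}. Checking the cases where Weak takes zero, one and two fields gives
\begin{align}\label{eq:sweep}
\pi(x,y)\ \geq\ \underbrace{\sum_i\ind\{y_i>x_i\}}_{\text{fields Weak takes}}-\ 1\ +\ \underbrace{\ind\{y\leq x\}}_{\text{sweep}},
\qquad\text{with equality if there are no ties.}
\end{align}
So, for a given expected number of fields, Weak \emph{likes} being swept. It concentrates her losses in contests that she was going to lose anyway. For the same reason, Strong wants to avoid sweeps.

\section{Results}\label{sec:results}
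\subsection{The value of a small advantage}
A sweep needs the two allocations to be close. For a given $y$, the allocations $x\geq y$ form a triangle of area $d^2/2$. So when $d$ is small, each player has two tasks. The first is to keep the marginal distributions nearly uniform. The second is a game of hide-and-seek, in which Weak tries to land next to Strong.

One family of strategies handles both tasks. Take a budget $b$, a cap $N\in[2b/3,b)$, and a weight $\gamma\geq0$. Let $K=b-N$. The strategy $\sigma(b,N,\gamma)$ is as follows.
\begin{enumerate}
\item[(1)] Pick one field uniformly at random.
\item[(2)] Spend $t\in[0,K]$ on it. Up to a common normalising constant, $t$ has an atom $\gamma(N-K)$ at zero and density $(b/3-t)(N-K+t)$.
\item[(3)] Split the remaining $b-t$ between the other two fields, uniformly among the splits that put at most $N$ on each.
\end{enumerate}
The hexagonal solution is $\sigma(3,2,0)$. When budgets are unequal, Strong raises the cap slightly, and Weak concedes a field with positive probability:
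\begin{align}\label{eq:strategies}
\mu_d^*=\sigma\Big(3,\ 2+\frac{d^2}{4},\ 0\Big),\qquad
\nu_d^*=\sigma\Big(3-d,\ 2,\ \frac{2d}{3}+\frac{d^2}{4}\Big).
\end{align}
These parameters bend each marginal distribution just enough to offset any advantage that the opponent could get from the sweep term in \eqref{eq:sweep}.

\begin{prop}\label{prop:bounds}
For every $r\in(2/3,1)$,
\begin{align*}
\frac{4-d^2-3d^3}{(1+d)(8+3d^2)}\ \leq\ \vlo(r)\ \leq\ \vhi(r)\ \leq\ \frac{4-d^2+3d^3}{(1+d)(8+3d^2)}.
\end{align*}
Weak secures the lower bound with $\nu_d^*$, and Strong secures the upper bound with $\mu_d^*$.
\end{prop}

The two bounds differ by at most $\frac34d^3$. For instance, at $r=0.95$ they place the value between $0.4276$ and $0.4299$. Expanding them pins down the second-order term.

\begin{cor}\label{cor:expansion}
As $r\to1$, both $\vlo(r)$ and $\vhi(r)$ equal
$\ \frac12-\frac32(1-r)+\frac{27}{16}(1-r)^2+O\big((1-r)^3\big)$.
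\end{cor}

The first two terms come from counting fields. The third is the value of the game of hide-and-seek.

\subsection{Equilibrium selection}
An informal argument suggests which equilibrium should survive. Suppose Strong and Weak play close to equal-budget equilibria with smooth densities $f$ and $g$. Then a sweep has probability roughly $\frac{d^2}{2}\int fg$. By \eqref{eq:hex}, the density $h$ is a sum of functions of one coordinate each. So $\int hg$ depends only on the marginals of $g$, and these are the same in every equilibrium. Hence $\int hg=\int h^2=3/8$. A player who uses $h$ does not care which equilibrium the opponent uses.

Any other choice can be exploited. If Strong uses $f\neq h$, then Weak can copy him and obtain $\int f^2=\frac38+\int(f-h)^2$. If Weak uses $g\neq h$, then Strong can shift weight away from the places where $g$ exceeds $h$. The next result confirms this, without assuming that strategies have densities.

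\begin{prop}\label{prop:selection}
Let $r_k\to1$, and let $\varepsilon_k\geq0$ satisfy $\varepsilon_k/(1-r_k)^2\to0$. Let $\mu_k$ and $\nu_k$ be any $\varepsilon_k$-optimal strategies for Strong and Weak at budget ratio $r_k$. Then $\mu_k$ and $\nu_k$ both converge weakly to the hexagonal solution $H$.
\end{prop}

Three features are worth noting. First, the limit is unique, and it is the same for both players, even though one is hiding and the other is seeking. Second, the result covers every sequence of Nash equilibria, as well as the explicit strategies in \eqref{eq:strategies}. Third, the tolerance is the best possible. If errors of order $(1-r)^2$ are allowed, then other limits occur. We show this at the end of the proof.

\subsection{Close to certain victory}
Now suppose that $r$ is only just above $2/3$. Weak can beat an even split, but only by conceding a field and dividing her budget almost equally between the other two. Strong can defeat that plan by moving a little away from the even split. Doing so makes some pair of fields cheaper to attack, and the further he moves, the more room for error Weak has.

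So Weak does not need to guess his allocation precisely. She only needs to guess the direction in which he has moved, and the order of magnitude of the move. The number of relevant orders of magnitude is logarithmic.

\begin{prop}\label{prop:log}
For every $r\in(2/3,1)$,
\begin{align*}
3\Lambda-2\ \leq\ \frac{1}{\vhi(r)}\ \leq\ \frac{1}{\vlo(r)}\ \leq\ 3\Lambda+3,
\qquad\text{where }\Lambda=\log_2\frac{2r-1}{3r-2}.
\end{align*}
Weak secures her bound with a strategy that always concedes one field.
\end{prop}

As $r$ falls to $2/3$, the term $\Lambda$ grows without bound, so this gives the value with vanishing relative error. The decay is very slow. At $r=0.67$, Weak wins more than $5\%$ of the time. Even at $r=2/3+10^{-6}$, she wins more than $1.8\%$ of the time.

\subsection{Extension: Other Voting Rules}
The logarithm is not special to three fields. Suppose there are $n$ fields and a non-empty family $\Win$ of \emph{winning sets}, each containing at least two fields. Weak wins if she outspends Strong on every field of some $S\in\Win$. She loses if every $S\in\Win$ contains a field where he outspends her. Other cases are again arbitrary. Normalise Strong's budget to $1$ and let Weak's budget be $r$. Write $x(S)=\sum_{i\in S}x_i$, and let
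\begin{align}\label{eq:rho}
\rho=\max_x\min_{S\in\Win}x(S),
\end{align}
where $x$ ranges over Strong's allocations. If $r<\rho$, Strong wins for certain by playing a maximiser. This is the case treated by \cite{young1978}.

\begin{prop}\label{prop:rules}
Suppose the maximiser in \eqref{eq:rho} is unique. Then there are constants $c,C>0$, depending only on $n$ and $\Win$, such that for all sufficiently small $e>0$,
\begin{align*}
\frac{c}{\ln(1/e)}\ \leq\ \vlo(\rho+e)\ \leq\ \vhi(\rho+e)\ \leq\ \frac{C}{\ln(1/e)}.
\end{align*}
\end{prop}

This covers every rule under which Weak needs $q$ of the $n$ fields, with $2\leq q<n$. In that case $\rho=q/n$, and only the even split attains it. So it includes simple majority with any odd $n\geq3$. The uniqueness assumption cannot simply be dropped. If there are two fields and Weak needs both, then $\rho=1$, and a uniformly random split holds her to a probability of at most $e$.

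\subsection{Key Predictions}
The results give three predictions. First, when rivals are closely matched, it is their joint allocations that are pinned down, and not just their spending field by field. Nearly even splits are rare. Under $H$, the probability that all three fields are within a fraction $s\leq1$ of an even share is $s^3$.

Second, a small advantage has a precise price. Each percentage point by which Weak's budget falls short initially costs her one and a half points of winning probability. She recovers $\frac{27}{16}(1-r)^2$ of this, because Strong sometimes wins more fields than he needs.

Third, the last units of budget before certain victory are extremely valuable. The probability of defeat vanishes more slowly than any power of the shortfall. So a player who is close enough to the threshold would want to cross it at any finite price per unit of budget.

\section{Conclusion}
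With equal budgets, Borel's game cannot tell apart strategies that have the same marginals. An arbitrarily small budget gap changes this. It makes sweeps possible, and the players disagree about whether sweeps are desirable. Only the hexagonal solution protects a player from being exploited on this margin, and so it is the only equilibrium that survives.

We have also found the value asymptotically at both ends of the range of budget ratios where the outcome is uncertain. Its exact form in between remains open. So does the selection problem with five or more fields, where the majority objective no longer reduces to counting fields and sweeps.

\newpage
\appendix
\section{Proofs of Main Results}
\subsection*{Proposition \ref{prop:bounds}}
We first compute the marginals of $\sigma(b,N,\gamma)$. Let $p=b/3$, so that $0<K\leq p$ and $N-K=3p-2K$. For $t\in[0,K]$, define the segment
\begin{align*}
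E_i(t)=\Big\{z\in\mathbb{R}^3:\ \textstyle\sum_jz_j=b,\ \ z_i=t,\ \ z_j\leq N\text{ for }j\neq i\Big\}.
\end{align*}
On it, each of the other two coordinates ranges over $[K-t,N]$. So it lies in $\Delta_b$ and has length $N-K+t$. Let $\lambda_{i,t}$ be length measure on $E_i(t)$. Then $\sigma(b,N,\gamma)=\tau/W$, where
\begin{align}\label{eq:tau}
\tau=\sum_i\Big(\gamma\lambda_{i,0}+\int_0^K(p-t)\lambda_{i,t}\d t\Big)
\end{align}
and $W$ is the total mass of $\tau$. The absolutely continuous part of $\tau$ has density
\begin{align}\label{eq:density}
\sum_i(p-z_i)\,\ind\{z_i\leq K\}\qquad\text{on }\Delta_b\cap[0,N]^3.
\end{align}

\begin{lem}\label{lem:marginals}
Each marginal of $\tau$ consists of an atom $\gamma(N-K)$ at zero, a constant density $p(3p-2K)$ on $(0,K)$, and a constant density $K(2p-K)+2\gamma$ on $(K,N)$.
\end{lem}

\begin{proof}
Consider the first coordinate. The segments $E_1(t)$ give the atom, and a density $(p-s)(3p-2K+s)$ at $s\in(0,K)$. The segments $E_2(t)$ and $E_3(t)$ each give unit density on $[K-t,N]$. For $s\in(K,N)$ they all contribute, and the density is $2\gamma+2\int_0^K(p-t)\d t=2\gamma+K(2p-K)$. For $s\in(0,K)$ only those with $t\geq K-s$ contribute, and the total density is
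\begin{align*}
(p-s)(3p-2K+s)+s(2p-2K+s)=p(3p-2K). &\qedhere
\end{align*}
\end{proof}

With $(b,N,\gamma)=(3,2,0)$, both densities equal $1$ and $W=2$. By \eqref{eq:density}, this confirms that $H=\sigma(3,2,0)$, and that its marginals are uniform on $[0,2]$.

\medskip
\noindent\textbf{Step 1.} \emph{Strong secures the upper bound.} Let $m=d^2/4$. For $\mu_d^*$ we have $p=1$, $N=2+m$, $K=1-m$ and $\gamma=0$. By Lemma \ref{lem:marginals}, the marginal density of $\tau$ is $1+2m$ below $K$, and $a=1-m^2$ above $K$. So $W=(1+2m)(1-m)(2+m)$. The two densities differ by $2m+m^2\geq d^2/2$. Hence, for all $s\geq0$,
\begin{align}\label{eq:strongtail}
\tau\{x:x_i\geq s\}\ \geq\ a(N-s)+\frac{d^2}{2}(K-s)_+.
\end{align}

Fix $y\in\Delta_{3-d}$. The triangle $\{x\in\Delta_3:x\geq y\}$ meets the line $\{x_i=y_i+u\}$ in a segment of length $d-u$ if $0\leq u\leq d$, and misses it otherwise. So \eqref{eq:tau} gives
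\begin{align*}
\tau\{x:x\geq y\}\leq\sum_iJ\big((K-y_i)_+\big),\qquad\text{where }J(w)=\int_0^{\min\{w,d\}}(m+w-u)(d-u)\d u.
\end{align*}
We have $m\leq d/3$. Replacing $m$ by $d/3$, the integral equals $d^2w/2$ if $w\geq d$, and equals $d^2w/2-w(d-w)^2/6$ if $0\leq w\leq d$. Therefore $J(w)\leq d^2w/2$, and
\begin{align}\label{eq:strongsweep}
\tau\{x:x\geq y\}\ \leq\ \frac{d^2}{2}\sum_i(K-y_i)_+.
\end{align}

The marginals have no atoms, so \eqref{eq:sweep} holds with equality almost surely. Using \eqref{eq:strongtail} and \eqref{eq:strongsweep},
\begin{align*}
\pi(\mu_d^*,y)=2-\frac1W\Big(\sum_i\tau\{x_i\geq y_i\}-\tau\{x\geq y\}\Big)
\leq2-\frac aW\sum_i(N-y_i)=2-\frac aW(3+3m+d).
\end{align*}
Finally, $a/W=(1+m)/(2+5m+2m^2)\geq1/(2+3m)$. So
\begin{align*}
\pi(\mu_d^*,y)\leq\frac{1-d+3m}{2+3m}=\frac{4-4d+3d^2}{8+3d^2}=\frac{4-d^2+3d^3}{(1+d)(8+3d^2)}.
\end{align*}

\noindent\textbf{Step 2.} \emph{Weak secures the lower bound against every $x\in\Hex$.} For $\nu_d^*$ we have $p=1-d/3$, $N=2$, $K=1-d$ and $\gamma=2d/3+d^2/4$. By Lemma \ref{lem:marginals}, each marginal of $\tau$ has an atom $\gamma(1+d)$ at zero, density $a=1+2d/3+d^2/6$ above $K$, and density $a-d^2/2$ below $K$. Hence
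\begin{align*}
W=\gamma(1+d)+2a-\frac{d^2}{2}(1-d)=(1+d)\Big(2+\frac{3d^2}{4}\Big),
\end{align*}
and for $s\in[0,2]$,
\begin{align}\label{eq:weaktail}
\tau\{y:y_i>s\}=a(2-s)-\frac{d^2}{2}(K-s)_+.
\end{align}

Fix $x\in\Hex$. In the plane $\{\sum_jy_j=3-d\}$, the triangle $\{y\leq x\}$ meets the line $\{y_i=t\}$ in a segment of length $d-x_i+t$ whenever $x_i-d\leq t\leq x_i$. If also $t\in[0,K]$, then this whole segment lies in $E_i(t)$, because $y_j\leq x_j\leq2$. Keeping only the fields with $x_i\leq K$ in \eqref{eq:tau}, we get
\begin{align*}
\tau\{y:y\leq x\}\geq\sum_{i:\,x_i\leq K}I(x_i),\qquad\text{where }I(s)=\gamma(d-s)_++\int_{(s-d)_+}^s(p-t)(d-s+t)\d t.
\end{align*}
In the integral, $p-t\geq K-s\geq0$. Therefore
\begin{align*}
I(s)\ \geq\ \gamma(d-s)_++(K-s)\,\frac{d^2-(d-s)_+^2}{2}\ \geq\ \frac{d^2}{2}(K-s),
\end{align*}
where the last inequality uses $(K-s)(d-s)_+/2\leq d/2\leq\gamma$. Combining this with \eqref{eq:sweep} and \eqref{eq:weaktail} yields
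\begin{align*}
\pi(x,\nu_d^*)\ \geq\ \nu_d^*\{y:y_i>x_i\text{ on two fields}\}\ \geq\ \frac aW\sum_i(2-x_i)-1=\frac{3a}{W}-1=\frac{4-d^2-3d^3}{(1+d)(8+3d^2)}.
\end{align*}

\noindent\textbf{Step 3.} \emph{Strong cannot gain by leaving the hexagon.} Suppose that $x_1>2$, say. Then $x'=(2,x_1+x_2-2,x_3)$ lies in $\Hex$. Under $\nu_d^*$ we always have $y_1\leq2$. So if $y$ strictly exceeds $x'$ on two fields, these are fields 2 and 3, and there it strictly exceeds $x$ too. The bound from Step 2 for $x'$ therefore applies to $x$. \qed

\subsection*{Corollary \ref{cor:expansion}}
Both bounds in Proposition \ref{prop:bounds} equal
\begin{align*}
\frac12\Big(1-\frac{d^2}{4}\Big)(1-d+d^2)\Big(1-\frac{3d^2}{8}\Big)+O(d^3)=\frac12-\frac d2+\frac{3d^2}{16}+O(d^3).
\end{align*}
Now substitute $d=3(1-r)$. \qed

\subsection*{Proposition \ref{prop:selection}}
We need two lemmas. The first is a version of the known uniqueness of equilibrium marginals \citep{roberson2006}. We prove it because we only have its hypothesis almost everywhere.

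\begin{lem}\label{lem:uniform}
Let $Z$ be a random element of $\Delta_3$ whose marginal distribution functions satisfy $\sum_iF_i(z_i)\leq3/2$ for almost every $z\in\Delta_3$. Then each $Z_i$ is uniform on $[0,2]$.
\end{lem}

\begin{proof}
Since $H$ has uniform marginals,
\begin{align*}
\frac32\ \geq\ \int\sum_iF_i(z_i)\d H(z)=3-\frac12\sum_i\mathbb{E}\min\{Z_i,2\}\ \geq\ \frac32.
\end{align*}
So $Z_i\leq2$ almost surely, and $F_1(z_1)+F_2(z_2)+F_3(3-z_1-z_2)=3/2$ almost everywhere on $\Hex$. Apply $\partial^2/\partial z_1\partial z_2$, in the sense of distributions, on the interior of $\Hex$. This gives $F_3''=0$ on $(0,2)$. By symmetry and right-continuity, every $F_i$ is affine on $(0,2)$. The sum is constant on the interior of $\Hex$, so the slopes agree. Write $F_i(s)=\alpha_i+\beta s$, where $\sum_i\alpha_i+3\beta=3/2$.

Now use the hypothesis at points with $z_1>2$, and let $z_1$ fall to $2$. This gives $1+\alpha_2+\alpha_3+\beta\leq3/2$, which is the same as $\alpha_1+2\beta\geq1$. But $F_1\leq1$, so $\alpha_1+2\beta=1$. The same holds for the other two fields. Summing gives $3/2+3\beta=3$. Hence $\beta=1/2$, and $\alpha_i=0$ for all $i$.
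\end{proof}

Call a continuous function $\phi:\Hex\to\mathbb{R}$ \emph{neutral} if it integrates to zero along every chord $\Hex\cap\{z_i=s\}$. We extend it by zero outside $\Hex$. Adding a neutral function to a density leaves the marginals unchanged. The next lemma uses a compactness argument that is familiar from additive regression \citep{breimanfriedman1985}.

\begin{lem}\label{lem:decomposition}
Every continuous $g:\Hex\to\mathbb{R}$ can be written as $g(z)=\sum_ia_i(z_i)+\phi(z)$, where each $a_i$ is continuous on $[0,2]$ and $\phi$ is neutral.
\end{lem}

\begin{proof}
Define the bounded operator $R:L^2[0,2]^3\to L^2(\Hex)$ by $(Ra)(z)=\sum_ia_i(z_i)$. Its adjoint integrates along chords: $(R^*g)_i(s)$ is the integral of $g$ over $\Hex\cap\{z_i=s\}$. This chord has length $\ell(s)=2-|s-1|\in[1,2]$. So $R^*Ra=\ell a+Qa$, where
\begin{align*}
(Qa)_i(s)=\sum_{j\neq i}\int_{\max\{0,1-s\}}^{\min\{2,3-s\}}a_j(t)\d t.
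\end{align*}
Multiplication by $\ell$ is invertible. The operator $Q$ has a bounded kernel, so it is compact. Therefore $R^*R$ is Fredholm and has closed range. As it is self-adjoint, this range is $(\ker R^*R)^\perp=(\ker R)^\perp$, which contains $R^*g$. So there is some $a$ with $R^*Ra=R^*g$.

Both $R^*g$ and $Qa$ are continuous, so $a=(R^*g-Qa)/\ell$ has a continuous version. Then $\phi=g-Ra$ is continuous and satisfies $R^*\phi=0$. So it is neutral.
\end{proof}

We now prove the proposition. Write $d=d_k$. Let $v_L$ and $v_U$ be the two bounds in Proposition \ref{prop:bounds}. Both tend to $1/2$, and
\begin{align}\label{eq:gap}
v_U-v_L+\varepsilon_k=o(d^2).
\end{align}
All strategies are measures on the compact set $[0,3]^3$. So it suffices to consider a subsequence along which $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly, and to show that $\mu=\nu=H$. Both limits are supported on $\Delta_3$.

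\medskip
\noindent\textbf{Step 1.} \emph{Both limits have uniform marginals.} Let $F_i$ and $G_i$ be the marginal distribution functions of $\mu$ and $\nu$. Let $f$ be a continuous probability density with compact support in the interior of $\Delta_3$, and let $Z$ have density $f$.

For large $k$, Weak can play $Z-\frac d3\one$ against $\mu_k$. This earns at most $v_U+\varepsilon_k$. Each $Z_i$ is atomless, so the probability that she takes field $i$ tends to $\mathbb{E}F_i(Z_i)$. Then \eqref{eq:sweep} gives $\sum_i\mathbb{E}F_i(Z_i)-1\leq1/2$.

Similarly, Strong can play $Z$ against $\nu_k$, and Weak then earns at least $v_L-\varepsilon_k$. Ties have probability zero, and a sweep has probability at most $\|f\|_\infty d^2/2\to0$. So the equality case of \eqref{eq:sweep} gives $2-\sum_i\mathbb{E}G_i(Z_i)\geq1/2$.

Since $f$ was arbitrary, both $\mu$ and $\nu$ satisfy the hypothesis of Lemma \ref{lem:uniform}. So their marginals are uniform on $[0,2]$. In particular, both are concentrated on the interior of $\Hex$.

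\medskip
\noindent\textbf{Step 2.} \emph{If $\phi$ is neutral and vanishes near $\one$, then $\int\phi\d\nu=\int\phi\d\mu=0$.} There is some $\kappa>0$ such that every $z$ in the support of $\phi$ has a coordinate $z_i\leq1-\kappa$.

Start with $\nu$. By \eqref{eq:density}, once $d^2/4\leq\kappa$, the density of $\mu_d^*$ is at least $\kappa/W$ on the support of $\phi$. Also $W\to2$. So there is a constant $c>0$ such that $\mu_d^*\pm c\phi(x)\d x$ are both mixed strategies for all large $k$. Against $\nu_k$, each gives Weak at least $v_L-\varepsilon_k$, while $\mu_d^*$ itself gives her at most $v_U$. Hence
\begin{align}\label{eq:perturb}
c\,\Big|\iint\pi(x,y)\phi(x)\d x\d\nu_k(y)\Big|\ \leq\ v_U-v_L+\varepsilon_k.
\end{align}
For fixed $y$, equality holds in \eqref{eq:sweep} for almost every $x$. Because $\phi$ is neutral, only the sweep term survives integration:
\begin{align}\label{eq:average}
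\int\pi(x,y)\phi(x)\d x=\int_{x\geq y}\phi(x)\d x=\frac{d^2}{2}A_k(y),
\end{align}
where $A_k(y)$ is the average of $\phi$ over the triangle $\{x\in\Delta_3:x\geq y\}$. By \eqref{eq:gap} and \eqref{eq:perturb}, $\int A_k\d\nu_k\to0$.

The functions $A_k$ are bounded by $\|\phi\|_\infty$, and $A_k(y_k)\to\phi(z)$ whenever $y_k$ tends to a point $z$ in the interior of $\Hex$. That interior has full $\nu$-measure by Step 1. So Skorokhod's representation theorem and bounded convergence give $\int A_k\d\nu_k\to\int\phi\d\nu$. Hence $\int\phi\d\nu=0$.

For $\mu$, we first move $\phi$ to Weak's plane. Let $p=1-d/3$, and define $\phi_d$ by
\begin{align*}
\phi_d\big(p\one+(1-d)(z-\one)\big)=\phi(z).
\end{align*}
This function also integrates to zero along every line $\{y_i=s\}$. Its support lies in $\Delta_{3-d}\cap[0,2]^3$. Each point of the support has a coordinate $y_i\leq p-(1-d)\kappa$, and this is below $K=1-d$ for large $k$. By \eqref{eq:density}, the density of the absolutely continuous part of $\nu_d^*$ is then at least $(1-d)\kappa/W$ on that support, where again $W\to2$. So, for some constant $c>0$, both $\nu_d^*\pm c\phi_d(y)\d y$ are mixed strategies for all large $k$.

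Against $\mu_k$, each earns at most $v_U+\varepsilon_k$, while $\nu_d^*$ earns at least $v_L$. As in \eqref{eq:average}, $\int\pi(x,y)\phi_d(y)\d y=\frac{d^2}{2}B_k(x)$, where $B_k(x)$ is the average of $\phi_d$ over the triangle $\{y\in\mathbb{R}^3:\sum_iy_i=3-d,\ y\leq x\}$. So $\int B_k\d\mu_k\to0$ by \eqref{eq:gap}. The $B_k$ are bounded by $\|\phi\|_\infty$, and $B_k(x_k)\to\phi(z)$ whenever $x_k$ tends to a point $z$ in the interior of $\Hex$. The same limiting argument gives $\int\phi\d\mu=0$.

\medskip
\noindent\textbf{Step 3.} \emph{The same holds for every neutral $\phi$.} Let $\theta$ be either $\mu$ or $\nu$. Define
\begin{align*}
u_1=\tfrac1{10}(0,1,-1),\qquad u_2=\tfrac1{10}(1,0,-1),\qquad u_3=\tfrac1{10}(1,-1,0),
\end{align*}
and $u_S=\sum_{i\in S}u_i$. For non-empty $S\subseteq\{1,2,3\}$, we have $1/10\leq\|u_S\|_\infty\leq1/5$. Fix $\kappa\in(0,1/20)$. Take a continuous function $\chi$ with values in $[0,1]$, which equals $1$ near $\one$ and vanishes when $\|z-\one\|_\infty\geq\kappa$. Let
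\begin{align*}
\psi(z)=\sum_{S\subseteq\{1,2,3\}}(-1)^{|S|}(\chi\phi)(z-u_S).
\end{align*}
Translation by $u_i$ leaves $z_i$ unchanged. So along any line $\{z_i=s\}$, the integrals of the terms for $S$ and $S\cup\{i\}$ cancel, for each $S$ not containing $i$. Hence $\psi$ is neutral. It also equals $\phi$ near $\one$, so Step 2 applies to $\phi-\psi$. Each of the eight terms of $\psi$ is supported where $z_1$ lies in an interval of length $2\kappa$. By Step 1,
\begin{align*}
\Big|\int\phi\d\theta\Big|=\Big|\int\psi\d\theta\Big|\leq8\kappa\|\phi\|_\infty.
\end{align*}
Now let $\kappa\to0$.

\medskip
\noindent\textbf{Step 4.} \emph{Both limits equal $H$.} Take any continuous $g$ on $\Hex$, and decompose it as in Lemma \ref{lem:decomposition}. By Steps 1 and 3, $\int g\d\theta=\frac12\sum_i\int_0^2a_i(s)\d s$. The measure $H$ also has uniform marginals. And by \eqref{eq:hex}, $\int\phi\d H=\frac14\sum_i\int_{\Hex}|z_i-1|\phi(z)\d z=0$ for neutral $\phi$. So $\int g\d H=\int g\d\theta$ for every continuous $g$, and $\theta=H$. \qed

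\medskip
\noindent\textbf{Sharpness.} Take a non-zero neutral $\phi$ that vanishes near $\one$. (To get one, apply the alternating sum from Step 3 to a sufficiently narrow bump centred on $\one+u_1/2$.) As in Step 2, $\mu_d^*+c\phi(x)\d x$ is a mixed strategy for a small fixed $c>0$ and all small $d$. By Proposition \ref{prop:bounds} and \eqref{eq:average}, it is $O(d^2)$-optimal. But its limit has density $h+c\phi\neq h$. The strategy $\nu_d^*+c\phi_d(y)\d y$ does the same for Weak.

\subsection*{Proposition \ref{prop:log}}
Let $e=3r-2\in(0,1)$. Then Weak's budget is $2+e$, and $2^\Lambda=(1+2e)/(3e)$.

\medskip
\noindent\textbf{Step 1.} \emph{Weak secures $1/(3\Lambda+3)$.} Let $c=3e/2$ and $\overline t=(1+e/2)/c$, so that $1+\overline t=2^{\Lambda+1}$. Draw $T$ with density proportional to $1/(1+|t|)$ on $[-\overline t,\overline t]$. Weak concedes a uniformly random field, and spends $1+e/2+cT$ and $1+e/2-cT$ on the other two.

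Fix $x\in\Delta_3$ and let $z_i=(x_i-1-e/2)/c$. Then $z_i\geq-\overline t$ and $\sum_iz_i=-1$. When Weak attacks fields $i$ and $j$, she wins if $z_i<T<-z_j$. If this interval is non-empty, it lies within $[-\overline t,\overline t]$. Writing $M(t)=\operatorname{sign}(t)\ln(1+|t|)$, she therefore wins with probability at least
\begin{align*}
\frac{\Phi(z)}{6\ln(1+\overline t)},\qquad\text{where }\Phi(z)=\sum_{i<j}\big(-M(z_i)-M(z_j)\big)_+.
\end{align*}
It remains to show that $\Phi(z)\geq\ln4$. We can bound $\Phi$ from below by keeping any collection of pairs and dropping the positive parts. There are three cases.

\textbf{(i)} No coordinate is positive. Then $\Phi=2\sum_i\ln(1+|z_i|)\geq2\ln(1+\sum_i|z_i|)=\ln4$.

\textbf{(ii)} Two coordinates, $\alpha$ and $\beta$, are positive. The third is $-(1+\alpha+\beta)$. The two pairs that contain it give
\begin{align*}
\Phi\geq\ln\frac{(2+\alpha+\beta)^2}{(1+\alpha)(1+\beta)}\geq\ln4.
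\end{align*}

\textbf{(iii)} Exactly one coordinate is positive. Write the others as $-\alpha$ and $-\beta$, with $0\leq\alpha\leq\beta$, so the positive one is $\alpha+\beta-1$. If $\beta\leq1$, use all three pairs. Since $(1-\alpha)(1-\beta)\geq0$,
\begin{align*}
\Phi\geq2\ln\frac{(1+\alpha)(1+\beta)}{\alpha+\beta}\geq\ln4.
\end{align*}
If $\beta>1$, use the two pairs that contain $-\beta$. Since $(1+\beta)^2\geq4\beta$ and $\alpha(1+\beta)^2\geq4\alpha$,
\begin{align*}
\Phi\geq\ln\frac{(1+\alpha)(1+\beta)^2}{\alpha+\beta}\geq\ln4.
\end{align*}

\noindent\textbf{Step 2.} \emph{We have $1/\vhi(r)\geq3\Lambda-2$.} Let $k$ be the largest integer with $2^k<4(1+2e)/(9e)$. Then $k\geq\Lambda+\log_2(2/3)$, so $3k\geq3\Lambda-2$. If $k\leq0$ there is nothing to prove. Otherwise, it suffices to show that $\vhi(r)\leq1/(3k)$.

Choose $e'>e$ such that $2^k<4(1+2e')/(9e')$ still holds. Let $t_j=(3\cdot2^{j-1}-1)e'$. Then
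\begin{align*}
t_0=e'/2,\qquad t_{j+1}=2t_j+e',\qquad t_{k-1}<(1-e')/3.
\end{align*}
Strong picks $j\in\{0,\dots,k-1\}$ and a `low' field, both uniformly at random. He spends $1-2t_j$ on the low field and $1+t_j$ on each of the two `high' fields. We claim that any $y$ has $\pi(x,y)>0$ for at most one of these $3k$ allocations.

If $\pi(x,y)>0$, then $y$ weakly exceeds $x$ on two fields. These cannot be the two high fields, as that would cost at least $2+e'$. So they are the low field and one high field, $i$. Weak's budget constraint then gives
\begin{align*}
1+t_j\ \leq\ y_i\ \leq\ 2+e-(1-2t_j)\ <\ 1+t_{j+1}.
\end{align*}
At most one coordinate of $y$ can be as large as $1+t_0$. So $y$ determines both $i$ and $j$. This leaves two candidates for the low field. Matching both would cost at least $(1+t_j)+2(1-2t_j)=3-3t_j>2+e'$, which Weak cannot afford. This proves the claim. \qed

\subsection*{Proposition \ref{prop:rules}}
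Let $x^*$ be the unique maximiser in \eqref{eq:rho}, and let $e\in(0,1)$.

\medskip
\noindent\textbf{Step 1.} \emph{There is some $\kappa\in(0,1]$ such that $\min_{S\in\Win}x(S)\leq\rho-\kappa\|x-x^*\|_\infty$ for all of Strong's allocations $x$.} His simplex is a union of finitely many polytopes, on each of which $\min_Sx(S)$ is linear. On each polytope, $\min_Sx(S)+\kappa\|x-x^*\|_\infty$ is convex. So it suffices to check the finitely many vertices. At any vertex other than $x^*$, we have $\min_Sx(S)<\rho$. So any small enough $\kappa$ works.

\medskip
\noindent\textbf{Step 2.} \emph{The lower bound.} Let $J=\lceil\log_2(2/e)\rceil$. Weak picks $S\in\Win$ and a scale $s\in\{e,2e,4e,\dots,2^Je\}$, both uniformly at random. For each $i\in S$, she independently draws $y_i$ uniformly from $[x_i^*-2s,x_i^*+2s]$. If these amounts are non-negative and affordable, she spends them and puts any remainder on field 1. Otherwise she plays some fixed allocation.

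Fix $x$, and let $D=\|x-x^*\|_\infty+e\in[e,2]$. By Step 1, some $S\in\Win$ has $x(S)\leq\rho+e-\kappa D$. Some available scale has $D\leq s<2D$. Suppose Weak picks this set and this scale. For each $i\in S$, the interval $(x_i,x_i+\kappa D/n)$ lies within the range of $y_i$, and has probability at least $\kappa/(8n)$. If every $y_i$ falls in its interval, then the amounts are affordable and Weak wins. Hence
\begin{align*}
\vlo(\rho+e)\ \geq\ \frac{1}{|\Win|(J+1)}\Big(\frac{\kappa}{8n}\Big)^n.
\end{align*}

\noindent\textbf{Step 3.} \emph{The upper bound.} Label the fields so that $x_1^*\geq1/n$, and suppose $e<1/(2n^2)$. Let $t_j=2n^je$. For each integer $j\geq0$ with $t_j\leq1/n^2$, define the allocation
\begin{align*}
x^j=x^*+t_j\big(-(n-1),1,\dots,1\big).
\end{align*}
There are at least $\log_n\frac{1}{2n^2e}$ of these. Strong picks one uniformly at random.

Fix $y$ and $S\in\Win$. Suppose that $y$ weakly exceeds both $x^j$ and $x^l$ throughout $S$, where $j<l$. Use $x^j$ to bound $y_1$ (if $1\in S$), and $x^l$ to bound the other coordinates in $S$. There is at least one such coordinate, because $|S|\geq2$. This gives
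\begin{align*}
y(S)\ \geq\ x^*(S)-(n-1)t_j+t_l\ \geq\ \rho+t_j\ >\ \rho+e,
\end{align*}
which exceeds Weak's budget. So for each $S$, there is at most one $j$ such that $y$ weakly exceeds $x^j$ throughout $S$. But $\pi(x^j,y)>0$ requires this to hold for some $S\in\Win$. Therefore
\begin{align*}
\vhi(\rho+e)\ \leq\ |\Win|\Big/\log_n\frac{1}{2n^2e}.
\end{align*}
As $e\to0$, the bounds in Steps 2 and 3 are both of order $1/\ln(1/e)$. \qed

\end{document}
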